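\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sep}{sep}
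\newcommand{\gsep}{\overline{\sep}}

\begin{document}

\begin{abstract}
We show that, in residue characteristic zero, the map from an Artin stack with special stabilizers to its good moduli space satisfies the existence part of the valuative criterion with no extension of the discrete valuation ring. For arbitrary stabilizers and algebraically closed residue field, a root of order $m^2$ suffices, where $m$ is an exponent for their component groups, and this is sharp. As applications, we prove the arc lifting conjecture of Satriano and Usatine and answer their question on when almost every arc has finitely many lifts. We also disprove their conjectural formula for the Gorenstein measure.
\end{abstract}

\title{Lifting Arcs from Good Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}
A family over a punctured disc usually acquires a limit in a moduli problem only after a ramified base change. For some moduli problems no base change is needed. The classical example is Langton's theorem \cite{langton}: a semistable sheaf over the fraction field of a discrete valuation ring $R$ extends to a family of semistable sheaves over $R$ itself.

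Let $\pi:\cX\to X$ be a good moduli space in the sense of \cite{alper}. By \cite[Thm A.8]{ahh}, a generic lift to $\cX$ of an $R$-point of $X$ extends after $R$ is enlarged. Bejleri, Inchiostro, and Satriano \cite{bis} proved that it extends over the $n$-th root stack of $\Spec R$ for some $n$, generalizing a theorem of Bresciani and Vistoli \cite{bv} on tame stacks. The root cannot be dropped in general, as one sees from the classifying stack of a finite group. We show that it is controlled by the stabilizers of $\cX$. Recall that an algebraic group is \emph{special} if all of its torsors are Zariski locally trivial. Automorphism groups of coherent sheaves on projective varieties have this property.

\begin{maintheorem}
Let $\cX$ be an Artin stack of finite type over a noetherian scheme, with good moduli space $\pi:\cX\to X$. Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$ of characteristic $0$. Let $\varphi\in X(R)$, and let $x_K\in\cX(K)$ lift $\varphi_K$.
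\begin{enumerate}
\item If the stabilizer of every $\kappa$-point of $\cX$ is special, then $x_K$ extends to an $R$-point of $\cX$ lifting $\varphi$.
\item If $\kappa$ is algebraically closed and the positive integer $m$ kills the component group of each of these stabilizers, then $x_K$ extends to a lift of $\varphi$ over the $m^2$-th root stack of $\Spec R$. In particular, it extends over $R$ if they are connected.
\end{enumerate}
\end{maintheorem}

No smoothness is required of $\cX$, and $x_K$ need not be stable. The order $m^2$ is optimal for every $m$ (Example \ref{ex:sharp}).

To prove the theorem, we choose among the extensions over root stacks given by \cite{bis} one whose closed point has a stabilizer of smallest dimension. Using a transversal slice in the manner of Luna \cite{luna}, we show that this extension admits Langton's elementary modification along any cocharacter of the stabilizer that centralizes the roots of unity. The hypotheses supply a cocharacter which lowers the order of the root. Our description of extensions by rational weights is a coordinate form of their description by points of a Bruhat-Tits building in \cite{gwz}.

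The remaining results concern the framework proposed by Satriano and Usatine \cite{su} for computing stringy invariants by motivic integration on Artin stacks. It consists of two conjectures and a question, and we address all three.

\subsection*{The arc lifting conjecture}
Let $\cX$ be of finite type over an algebraically closed field of characteristic $0$. Suppose that $X$ is an irreducible scheme and that $\pi$ is an isomorphism over a non-empty open subset $U$. Satriano and Usatine conjectured that if the stabilizers of $\cX$ are special, then the arcs of $X$ which do not lift to $\cX$ form a set of measure zero \cite[Conj 1.2]{su}. They proved this for fantastacks, a class of toric Artin stacks. Theorem \ref{thm:arcs} gives the general case: every arc whose generic point lies in $U$ lifts. Lifts exist over the residue field of the arc if the stabilizers are special over the fields on which they are defined. Over the algebraic closure of the residue field, it is enough that they be connected.

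They also asked when almost every arc has only finitely many lifts \cite[Question 1.4]{su}. For integral $\cX$, Theorem \ref{thm:finite} shows that this happens if and only if the identity component of every stabilizer is a torus.

\subsection*{The Gorenstein measure}
Suppose in addition that $\cX$ is smooth and irreducible, that $X$ is separated and log terminal, and that the exceptional locus of $\pi$ has codimension at least $2$. Then \cite[Conj 1.1]{su} predicts that the motivic measure of $\cX$ pushes forward to the Gorenstein measure of $X$ weighted by the number of lifts, provided this number is almost everywhere finite. For the full arc space of a fantastack this is proved in \cite{su}; see \cite{su2,su3} for later change of variables formulas. We show in Theorem \ref{thm:counter} that the conjecture is false. The counterexample is a family of canonical stacks \cite{satriano} over threefold nodes whose monodromy exchanges the two lifts of an arc. A variant has special stabilizers over every field (Proposition \ref{prop:counter2}).

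\subsection*{Notation and prerequisites}
Artin stacks have quasi-compact separated diagonal and affine stabilizers. The stabilizer of a $\kappa$-point is regarded as an algebraic group over $\kappa$. Algebraic groups are affine, and reductive groups need not be connected. We write $\bmu_n\subset\Gm$ for the group scheme of $n$-th roots of unity.

If $R$ is a discrete valuation ring with uniformizer $t$, we put $R_n=R[t^{1/n}]$ and denote the $n$-th root stack by $\cR_n=[\Spec R_n/\bmu_n]$. Sections \ref{sec:arcs} and \ref{sec:gor} use basic properties of motivic measures, for which we refer to \cite[Chpt 6]{cns} and \cite{su}.

\section{Roots of Unity and Cocharacters}
\label{sec:groups}
In this section, $\kappa$ is a field of characteristic $0$ and $H$ is an algebraic group over $\kappa$. We study how far a homomorphism $\rho:\bmu_n\to H$ is from being the restriction of a cocharacter.

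\begin{definition}
The \emph{loop torsor} of $\rho$ is the $H$-torsor
\[
P_\rho=\Gm\times^{\bmu_n}H\longrightarrow\Gm/\bmu_n=\Spec\kappa[t,t^{-1}].
\]
It is equivariant for the action $c\cdot t=c^nt$ of $\Gm$. Its fiber over $1$ is the trivial torsor, on which $\bmu_n$ acts through $\rho$.
\end{definition}

Results close to the next two can be found in the theory of loop torsors \cite{gp} and of bundles on stacky projective lines \cite{mt}. We include proofs in the form that we need.

\begin{lemma}
\label{l:line}
Let $\Gm$ act on $\A^1=\Spec\kappa[b]$ with non-zero weight, and let $P$ be an equivariant $H$-torsor on $\A^1$ with fiber $P_0$ at the origin. Then $P$ is equivariantly isomorphic to $P_0\times\A^1$.
\end{lemma}
\begin{proof}
The scheme of isomorphisms from $P_0\times\A^1$ to $P$ is the spectrum of a smooth graded $\kappa[b]$-algebra $A$. The identity of $P_0$ gives a graded homomorphism $A\to\kappa[b]/(b)$. By smoothness, a graded $\kappa[b]$-algebra homomorphism $A\to\kappa[b]/(b^j)$ lifts to $\kappa[b]/(b^{j+1})$. The degree-preserving part of the lift is again a homomorphism, because $(b^j)/(b^{j+1})$ has square zero. We obtain a compatible system of graded homomorphisms. Each graded piece of $\kappa[b]$ has dimension at most $1$, so the system stabilizes in every degree and defines a graded homomorphism $A\to\kappa[b]$.
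\end{proof}

\begin{proposition}
\label{prop:loop}
Let $H$ be reductive. If the generic fiber of $P_\rho$ extends to an $H$-torsor over $O=\kappa[t]_{(t)}$, then $\rho$ extends to a cocharacter of $H$ defined over $\kappa$.
\end{proposition}
\begin{proof}
We use a weighted form of the surface which defines S-completeness in \cite{ahh}. Let
\[
W=\Spec O[a,b]/(a^nb-t),\qquad c\cdot(a,b)=(c^{-1}a,c^nb).
\]
This is a localization of $\A^2$. The open set $\{a\neq0\}$ is $\Gm\times\Spec O$, and $b=t$ on its slice $\{a=1\}$. Thus equivariant torsors on $\{a\neq0\}$ and on $\{ab\neq0\}$ are the same as torsors over $O$ and over $\kappa(t)$. On $\{b\neq0\}$ we have the equivariant torsor $b^*P_\rho$, whose restriction to $\{ab\neq0\}$ corresponds to the generic fiber of $P_\rho$. By hypothesis, $b^*P_\rho$ therefore extends to an equivariant torsor $P$ on the complement of the origin in $W$.

Choose an embedding $H\subset\GL_r$. The vector bundle associated to $P$ extends over the origin, since $W$ is regular of dimension $2$. Its reduction to $H$ extends as well, since $\GL_r/H$ is affine and $W$ is normal. Schemes of isomorphisms of $H$-torsors are affine, so the same reasoning on $\Gm\times W$ extends the equivariant structure. Hence $P$ is an equivariant torsor on all of $W$.

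Apply Lemma \ref{l:line} to the line $\{a=0\}=\Spec\kappa[b]$. It shows that the fiber of $P$ at the origin is $\bmu_n$-equivariantly isomorphic to the fiber at $(0,1)$, which is the trivial torsor with $\bmu_n$ acting through $\rho$. The action of $\Gm$ on the fiber at the origin is the required cocharacter.
\end{proof}

\begin{proposition}
\label{prop:special}
If $H$ is special, then every homomorphism $\rho:\bmu_n\to H$ extends to a cocharacter defined over $\kappa$.
\end{proposition}
\begin{proof}
By \cite{mostow}, the image of $\rho$ lies in a Levi subgroup $L$ of $H$ defined over $\kappa$. Since $L$ is a retract of $H$, every $L$-torsor over $\kappa(t)$ is trivial, and so extends over $O$. Now apply Proposition \ref{prop:loop} to $L$.
\end{proof}

For disconnected groups we have the following substitute.

\begin{lemma}
\label{l:square}
Let $\kappa$ be algebraically closed, let $m$ kill $H/H^0$, and let $\gamma\in H(\kappa)$ have finite order. Then there are a torus $T'\subset H$ centralized by $\gamma$ and an element $\tau\in T'(\kappa)$ of finite order such that $(\gamma\tau^{-1})^{m^2}=1$.
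\end{lemma}
\begin{proof}
A semisimple automorphism of $H^0$ preserves a Borel subgroup and a maximal torus in it \cite[Thm 7.5]{steinberg}. Let $T\subset B$ be such a pair for conjugation by $\gamma$. The element $\gamma^m$ of $H^0$ normalizes $B$ and $T$, so it lies in $N_B(T)=Z_B(T)$. This group is the product of $T$ and a unipotent group, and $\gamma^m$ has finite order, so $\gamma^m\in T$.

Conjugation by $\gamma$ is thus an automorphism $s$ of $T$ with $s^m=1$. Let $T'$ be the image of the endomorphism $x\mapsto x\,s(x)\cdots s^{m-1}(x)$ of $T$. It is a torus fixed pointwise by $s$, and it contains the image $\gamma^{m^2}$ of $\gamma^m$. Take $\tau$ to be an $m^2$-th root of $\gamma^{m^2}$ in $T'$.
\end{proof}

\section{The Lifting Theorem}
\label{sec:main}
We rely on two results about a good moduli space $\pi:\cX\to X$, where $\cX$ is of finite type over a noetherian scheme.
\begin{enumerate}
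\item[(A)] There is a Nisnevich cover $X'\to X$ such that $\cX\times_XX'$ is the quotient of an affine scheme by some $\GL_N$ \cite[Thm 6.1]{ahr2}.
\item[(B)] Suppose $\cX$ has affine diagonal. If $R$ is a discrete valuation ring and $\varphi\in X(R)$, then every lift of the generic point of $\varphi$ extends to a morphism $\cR_n\to\cX$ over $\varphi$, for some $n$ \cite[Thm 1.1]{bis}.
\end{enumerate}

Until the statement of Theorem \ref{thm:main}, let $R$ be a henselian discrete valuation ring with uniformizer $t$, fraction field $K$, and residue field $\kappa$ of characteristic $0$. Let $G=\GL_N$ act on an affine $R$-scheme $Z$ of finite type, and fix $z\in Z(K)$. We choose an equivariant closed embedding of $Z$ in a representation $V$ of $G$ which is finite and free over $R$.

Fix compatible roots $t^{1/n}$ and let $R_\infty=\bigcup R_n$. This is a valuation ring with residue field $\kappa$, and we normalize its valuation by $\ord t=1$. For $w\in\Q^N$, let $t^w$ be the diagonal matrix with entries $t^{w_i}$. We identify $\Z^N$ with the group of diagonal cocharacters of $G$.

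\begin{definition}
A \emph{model} of $z$ is a pair $(g,w)\in G(K)\times\Q^N$ such that $y=t^wgz$ lies in $Z(R_\infty)$. Its \emph{reduction} is the image $\bar y\in Z(\kappa)$ of $y$. A model is \emph{maximal} if the dimension of the orbit of $\bar y$ is maximal among all models of $z$.
\end{definition}

Suppose that $nw\in\Z^N$, and let $\rho$ be the restriction to $\bmu_n$ of the cocharacter $nw$. The action of $\bmu_n$ on $R_n$ is given by
\[
\sigma:R_n\longrightarrow R_n[\zeta]/(\zeta^n-1),\qquad t^{1/n}\longmapsto\zeta t^{1/n}.
\]
The point $y$ lies in $Z(R_n)$ and satisfies
\begin{equation}
\label{eq:equiv}
\sigma(y)=\rho(\zeta)y.
\end{equation}
In particular, $\rho$ takes values in the stabilizer of $\bar y$.

\begin{lemma}
\label{l:models}
The $K$-point of $[Z/G]$ defined by $z$ extends to an $R$-morphism $\cR_n\to[Z/G]$ if and only if $z$ has a model $(g,w)$ with $nw\in\Z^N$.
\end{lemma}
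\begin{proof}
A vector bundle on $\cR_n$ is a $\Z/n$-graded free $R_n$-module, and such a module has a homogeneous basis. So every $R$-morphism $\cR_n\to[Z/G]$ is given by some $w\in\frac1n\Z^N$ and a point $y\in Z(R_n)$ satisfying \eqref{eq:equiv}, and every such pair gives a morphism. Its generic point is represented by the invariant point $t^{-w}y\in Z(K)$. This is isomorphic to $z$ in $[Z/G](K)$ exactly when it equals $gz$ for some $g\in G(K)$.
\end{proof}

\begin{proposition}
\label{prop:untwist}
Let $(g,w)$ be a maximal model of $z$ with $nw\in\Z^N$, let $H\subset G_\kappa$ be the stabilizer of its reduction, and let $\rho:\bmu_n\to H$ be as above. Suppose $\lambda:\Gm\to H$ is a cocharacter which centralizes $\rho$, and $r$ is a positive integer such that $(\rho\lambda^{-1})^r$ is trivial on $\bmu_n$. Then $z$ has a model $(g',w')$ with $rw'\in\Z^N$.
\end{proposition}
\begin{proof}
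We first make $\lambda$ diagonal. The weight spaces of $\rho$ on $\kappa^N$ are coordinate subspaces, and two indices $p,q$ belong to the same one exactly when $w_p-w_q\in\Z$. Since $\lambda$ preserves these subspaces, there is a block diagonal matrix $\ell\in G(R)$ whose reduction conjugates $\lambda$ to some $\nu\in\Z^N$. The matrix $t^{-w}\ell t^w$ has entries in $K$. Multiplying $g$ by it on the left replaces $y$ by $\ell y$ and leaves $w$ and $\rho$ unchanged. We may therefore assume $\lambda=\nu$. The hypothesis on $r$ then says that
\begin{equation}
\label{eq:r}
r(w-\nu/n)\in\Z^N.
\end{equation}

We next move $y$ into a slice transversal to the orbit $\Omega$ of $\bar y$. The pair $(\rho,\nu)$ gives a grading $V=\bigoplus V_{b,a}$ by $\Z/n\times\Z$. As both $\rho$ and $\nu$ fix $\bar y$, we can lift $\bar y$ to an element $v$ of the $R$-module $V_{0,0}$. In characteristic $0$, the tangent space to $\Omega$ at $\bar y$ is $\operatorname{Lie}(G_\kappa)\bar y$. Choose matrix units $E_j=E_{p_jq_j}$, for $1\le j\le e$, such that the $E_j\bar y$ form a basis of it. The vector $E_j\bar y$ is homogeneous of degree
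\[
(b_j,a_j)=\bigl(n(w_{p_j}-w_{q_j}),\ \nu_{p_j}-\nu_{q_j}\bigr).
\]
Hence there are $R$-linear forms $f_1,\dots,f_e$ on $V$ such that $f_i$ factors through the projection to $V_{b_i,a_i}$ and $f_i(E_j\bar y)=\delta_{ij}$ in $\kappa$. Let $S\subset V$ be the affine subspace defined by $f_i(x-v)=0$ for all $i$. The tangent space of $\Omega\cap S_\kappa$ at $\bar y$ is zero, so $\bar y$ is an isolated point of this intersection.

For $c=(c_1,\dots,c_e)$, let $h(c)=1+\sum c_jE_j$, and consider the equations
\[
F_i(c):=f_i\bigl(h(c)y-v\bigr)=0\qquad(1\le i\le e)
\]
over $R_n$. Modulo $t^{1/n}$, the point $c=0$ is a solution at which the Jacobian is the identity. Since $R_n$ is henselian, there is a solution $c$ with entries in $t^{1/n}R_n$. By \eqref{eq:equiv},
\[
(\sigma F_i)(\zeta^{b_1}c_1,\dots,\zeta^{b_e}c_e)=f_i\bigl(\rho(\zeta)h(c)y-v\bigr)=\zeta^{b_i}F_i(c)=0.
\]
The tuple $\sigma(c)$ also solves the equations $\sigma F_i=0$. Their Jacobian is invertible and $t^{1/n}$ lies in the Jacobson radical of $R_n[\zeta]/(\zeta^n-1)$, so they have only one solution divisible by $t^{1/n}$. Thus $\sigma(c_j)=\zeta^{b_j}c_j$; that is, $c_j\in t^{w_{p_j}-w_{q_j}}K$. It follows that $t^{-w}h(c)t^w\in G(K)$. Multiplying $g$ by this matrix replaces $y$ by $h(c)y$ and does not change $\bar y$. So we may assume $y\in S(R_n)$.

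Now decompose according to the weights of $\nu$:
\[
y=v+\sum_{a\in\Z}y_a.
\]
Then $f_i(y_a)=0$ for all $i$ and $a$, and $\ord y_a>0$, where $\ord$ of a vector is the minimum over its coordinates. For rational $s\ge0$ we have
\begin{equation}
\label{eq:move}
t^{w-s\nu/n}gz=v+\sum_at^{-sa/n}y_a.
\end{equation}
Since $Z$ is closed in $V$, the pair $(g,w-s\nu/n)$ is a model whenever the right side has coordinates in $R_\infty$.

We claim that $y_a=0$ for all $a>0$. If not, let $s$ be the minimum of the positive rational numbers $n\ord(y_a)/a$, over those $a>0$ with $y_a\neq0$. Then $(g,w-s\nu/n)$ is a model, and its reduction is
\[
\bar y'=\bar y+\sum_{a>0}u_a,
\]
where $u_a$ has weight $a$, the $u_a$ are not all zero, and $f_i(u_a)=0$. The non-constant curve $x\mapsto\bar y+\sum x^au_a$ lies in $S_\kappa$. It passes through $\bar y$ at $x=0$, and equals $\nu(x)\bar y'$ for $x\neq0$. Therefore $\Omega$ lies in the closure of the orbit $\Omega'$ of $\bar y'$. We have $\Omega'\neq\Omega$, because $\bar y$ is isolated in $\Omega\cap S_\kappa$. Hence $\dim\Omega'>\dim\Omega$, which contradicts maximality and proves the claim.

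By the claim and \eqref{eq:move} with $s=1$, the pair $(g,w-\nu/n)$ is a model. It has the required property by \eqref{eq:r}.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\cX$ be an Artin stack of finite type over a noetherian scheme, with good moduli space $\pi:\cX\to X$. Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$ of characteristic $0$. Let $\varphi\in X(R)$, and let $x_K\in\cX(K)$ lift $\varphi_K$.
\begin{enumerate}
\item If the stabilizer of every $\kappa$-point of $\cX$ is special, then $x_K$ extends to an $R$-point of $\cX$ lifting $\varphi$.
\item If $\kappa$ is algebraically closed and the positive integer $m$ kills the component group of each of these stabilizers, then $x_K$ extends to a lift of $\varphi$ over the $m^2$-th root stack of $\Spec R$. In particular, it extends over $R$ if they are connected.
\end{enumerate}
\end{theorem}
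\begin{proof}
Put $r=1$ in case (1) and $r=m^2$ in case (2).

Suppose first that $R$ is henselian. Then $\varphi$ factors through the cover in (A), so $\cX\times_X\Spec R=[Z/\GL_N]$ with $Z$ affine of finite type over $R$. This stack has affine diagonal, and its good moduli space is $\Spec R$ by \cite[Prop 4.7]{alper}. The point $x_K$ is represented by some $z\in Z(K)$. By (B) and Lemma \ref{l:models}, $z$ has a model, and hence a maximal one $(g,w)$. Let $n$, $H$, and $\rho$ be as in Proposition \ref{prop:untwist}. The group $H$ is the stabilizer of a $\kappa$-point of $\cX$.

In case (1), Proposition \ref{prop:special} gives a cocharacter $\lambda$ of $H$ which extends $\rho$, and therefore centralizes it. In case (2), let $\zeta_n$ generate $\bmu_n(\kappa)$, and apply Lemma \ref{l:square} to $\gamma=\rho(\zeta_n)$. We may replace $n$ by a multiple $n'$ and $\zeta_n$ by a primitive $n'$-th root of unity whose $(n'/n)$-th power is $\zeta_n$; this does not change $\gamma$. So we can assume $\tau^n=1$. Then $\tau=\lambda(\zeta_n)$ for some cocharacter $\lambda$ of $T'$. In both cases $\lambda$ satisfies the hypotheses of Proposition \ref{prop:untwist}, and Lemma \ref{l:models} gives an extension of $x_K$ over $\cR_r$.

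For general $R$, the extension over the henselization is defined over a discrete valuation ring $R'$ which is \'etale over $R$ and has residue field $\kappa$. The scheme $\Spec(R'\otimes_RR')$ is the disjoint union of the diagonal and a scheme over $K$. We define a descent datum by taking the identity over the diagonal and the isomorphism provided by $x_K$ over its complement. The cocycle condition holds on the generic fiber and on the small diagonal, which cover the triple product. Hence the extension descends to $\cR_r$.
\end{proof}

\begin{remark}
The only property of special groups used in (1) is the conclusion of Proposition \ref{prop:special}. If $H$ is reductive and $\cX=BH$, this property is also necessary for $K$-points to extend over $R=\kappa[t]_{(t)}$, by Proposition \ref{prop:loop}.
\end{remark}

\begin{example}
\label{ex:sharp}
Let $\kappa$ be algebraically closed and let $\zeta_m$ be a primitive $m$-th root of unity. Let $T\subset\GL_m$ be the torus of diagonal matrices of determinant $1$, and define $\gamma\in\GL_m$ by $\gamma e_i=e_{i+1}$ for $i<m$ and $\gamma e_m=\zeta_me_1$. Then $\gamma^m=\zeta_m\in T$, so the group $H$ generated by $T$ and $\gamma$ has component group $\Z/m$. If $j$ is prime to $m$ and $\tau\in T$, then $(\gamma^j\tau)^m$ is the scalar $\zeta_m^j\det\tau=\zeta_m^j$. Thus every element of $H$ which generates $H/T$ has order $m^2$.

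Take $\cX=BH$ and $R=\kappa[[t]]$, and let $x_K$ be given by the loop torsor of an isomorphism $\bmu_{m^2}\to\langle\gamma\rangle$. The associated $H/T$-torsor over $K$ is connected. So if $x_K$ extends over $\cR_n$, then the resulting homomorphism $\bmu_n\to H$ surjects onto $H/T$, and $m^2$ divides $n$.
\end{example}

Theorem \ref{thm:main} has the following global form.

\begin{corollary}
\label{cor:curves}
Let $\cX$ be an Artin stack of finite type over an algebraically closed field $k$ of characteristic $0$, with connected stabilizers and good moduli space $X$. Then every morphism from a smooth $k$-curve $C$ to $X$ lifts to $\cX$.
\end{corollary}
\begin{proof}
We may assume $C$ is connected, with function field $K$. By (A), $\cX\times_X\Spec K=[Z/\GL_N]$ with $Z$ affine. The good moduli space is $\Spec K$, so $Z_{\bar K}$ has a unique closed orbit, and this orbit is defined over $K$. Since $K$ is perfect of dimension $1$, a homogeneous space over $K$ under a connected linear group has a rational point \cite[III.2.4]{serre}. We obtain a lift over a dense open subset of $C$. By Theorem \ref{thm:main}(2), it extends to a neighborhood of each of the finitely many remaining points, and these extensions glue.
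\end{proof}

\section{The Arc Lifting Conjecture}
\label{sec:arcs}
From now on, $k$ is an algebraically closed field of characteristic $0$. In this section, $\cX$ is an Artin stack of finite type over $k$ whose good moduli space $X$ is an irreducible scheme, and $\pi:\cX\to X$ is an isomorphism over a non-empty open subset $U$.

We write $\sL(X)$ for the arc scheme, $\theta_n:\sL(X)\to\sL_n(X)$ for the truncation maps, and $\mu_X$ for the motivic measure. The latter takes values in the completion $\widehat{\mathscr M}_k$ of the Grothendieck ring of varieties with $\LL=[\A^1]$ inverted, whose norm is $\|\cdot\|=\exp(\dim(\cdot))$. Recall that $D\subset\sL(X)$ is \emph{measurable} if for every $\varepsilon>0$ there is a cylinder $D^{(0)}$ whose symmetric difference with $D$ is covered by cylinders $D^{(i)}$ with $\|\mu_X(D^{(i)})\|<\varepsilon$. The set $\sL(X\smallsetminus U)$ is contained in cylinders of arbitrarily small norm, so each of its subsets is measurable of measure zero.

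Lifts of an arc can be counted rationally or geometrically, and we treat both counts.

\begin{definition}
Let $\varphi\in\sL(X)$ have residue field $\kappa$. We denote by $\sep_\pi(\varphi)$ the number of isomorphism classes of lifts of $\varphi$ to $\cX(\kappa[[t]])$, and by $\gsep_\pi(\varphi)$ the number of isomorphism classes of lifts to $\cX(\bar\kappa[[t]])$.
\end{definition}

If $\varphi\notin\sL(X\smallsetminus U)$, then $\sep_\pi(\varphi)\le\gsep_\pi(\varphi)$. Indeed, the scheme of isomorphisms between two lifts is affine over $\kappa[[t]]$ by (A), and its generic fiber is $\Spec\kappa((t))$. If this point extends over $\bar\kappa[[t]]$, then it extends over $\kappa[[t]]$.

\begin{theorem}
\label{thm:arcs}
Let $\varphi$ be an arc of $X$ whose generic point lies in $U$.
\begin{enumerate}
\item If the stabilizer of every field-valued point of $\cX$ is special, then $\sep_\pi(\varphi)\geq1$. Hence $\sep_\pi^{-1}(0)$ is measurable of measure zero.
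\item If the geometric stabilizers of $\cX$ are connected, for instance special, then $\gsep_\pi(\varphi)\geq1$. Hence $\gsep_\pi^{-1}(0)$ is measurable of measure zero.
\end{enumerate}
\end{theorem}
\begin{proof}
The generic point of $\varphi$ lifts because $\pi$ is an isomorphism over $U$. Apply Theorem \ref{thm:main}(1) to $\kappa[[t]]$, or Theorem \ref{thm:main}(2) with $m=1$ to $\bar\kappa[[t]]$. In each case the zero locus is contained in $\sL(X\smallsetminus U)$.
\end{proof}

This proves \cite[Conj 1.2]{su}, whether stabilizers and lifts are taken over residue fields or over their algebraic closures. The two conventions cannot be mixed: in Theorem \ref{thm:counter} the geometric stabilizers are special and the conclusion of (1) fails.

We turn to \cite[Question 1.4]{su}.

\begin{theorem}
\label{thm:finite}
If the identity component of every stabilizer of $\cX$ is a torus, then $\sep_\pi$ and $\gsep_\pi$ are finite outside $\sL(X\smallsetminus U)$. If $\cX$ is integral and some stabilizer does not have this form, then both functions are infinite on a cylinder of non-zero measure.
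\end{theorem}
\begin{proof}
By \cite[Thm 4.12]{ahr}, $X$ is covered by \'etale morphisms $X'\to X$ for which $\cX\times_XX'=[Z/H]$, where $Z$ is affine, $H$ is the reductive stabilizer of a closed $k$-point of $\cX$, and $H$ fixes a point $z_0\in Z(k)$.

Suppose first that all identity components are tori. Let $\varphi\notin\sL(X\smallsetminus U)$, and put $R=\bar\kappa[[t]]$ and $K=\bar\kappa((t))$. The $R$-point $\varphi$ factors through some $X'$. Let $Z_R=Z\times_{X'}\Spec R$ and $T=H^0$. As $H$-torsors over $R$ are trivial, the lifts of $\varphi$ correspond to the $H(R)$-orbits on $Z_R(R)$. We may assume there is a point $z\in Z_R(R)$. The generic fiber $Z_K$ is an $H$-torsor, and every element of $H(K)$ is of the form $h\,\nu(t)$, with $h\in H(R)$ and $\nu$ a cocharacter of $T$. So every lift is represented by some $\nu(t)z$.

Choose $T$-homogeneous generators $f_i$ of the coordinate ring of $Z$, with $f_i(\tau x)=\chi_i(\tau)f_i(x)$. Then $\nu(t)z\in Z_R(R)$ if and only if
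\[
\langle\chi_i,\nu\rangle+\ord f_i(z)\ge0\quad\text{whenever }f_i(z)\neq0.
\]
If this rational polyhedron were unbounded, there would be a cocharacter $\nu\neq0$ with $\langle\chi_i,\nu\rangle\ge0$ for all such $i$. Then $\lim_{c\to0}\nu(c)z$ would exist in $Z_K\cong H_K$, which is impossible. The polyhedron thus has finitely many lattice points, and $\gsep_\pi(\varphi)$ is finite.

Now suppose that $\cX$ is integral and that the identity component of some stabilizer is not a torus. We may assume $X$ is affine. Stabilizers of $[Z/H]$ are geometrically subgroups of $H$, so there is a chart in which $H^0$ is not a torus. Then $H$ contains a closed subgroup $u:\mathbb G_a\to H$. Embed $Z$ equivariantly as a closed subscheme of a representation $V$ with $z_0=0$, and let $e$ bound the degrees of the matrix entries of $u$ on $V$.

Suppose that $\varphi\notin\sL(X\smallsetminus U)$ is the image of a point $z\in Z(\kappa[[t]])$ with $z\equiv0$ modulo $t^e$. For each $c\in k$, the point $u(c/t)z$ then lies in $Z(\kappa[[t]])$ and lifts $\varphi$. The generic point of $z$ has trivial stabilizer, and $u(c/t)\notin H(\kappa[[t]])$ for $c\neq0$. These lifts are therefore pairwise non-isomorphic, and $\sep_\pi(\varphi)=\infty$.

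It remains to find a cylinder of such arcs. The inverse image $Z^\circ$ of the smooth locus of $U$ is dense in $Z$, because $Z\to\cX$ is smooth and $\cX$ is integral. So there is an arc $z_1\in Z(k[[t]])$ with closed point $z_0$ and generic point in $Z^\circ$. After a ramified reparametrization, $z_1\equiv0$ modulo $t^e$. Let $\varphi_1$ be its image in $X$.

We argue as in \cite{greenberg}. Let $I$ be the ideal of $Z$ in $V\times X$. Since $Z^\circ\to X$ is smooth, there are $f_1,\dots,f_q\in I$, a $q\times q$ minor $\Delta$ of their Jacobian with respect to $V$, and a function $\psi$ with $\psi I\subset(f_1,\dots,f_q)$, such that $\Delta\psi$ does not vanish at $(z_1,\varphi_1)$. Let $\delta=\ord\Delta(z_1,\varphi_1)$ and let $j$ be large. Suppose $\varphi\in X(\kappa[[t]])$ is congruent to $\varphi_1$ modulo $t^j$. Then the generic point of $\varphi$ lies in $U$, and Newton's lemma gives $z\in V(\kappa[[t]])$ with $f_i(z,\varphi)=0$ for all $i$ and $z\equiv z_1$ modulo $t^{j-\delta}$. As $j$ is large, $\psi(z,\varphi)\neq0$ and $z\equiv0$ modulo $t^e$. So $z$ is a point of $Z$ over $\varphi$ of the required kind. The arcs congruent to $\varphi_1$ modulo $t^j$ form a cylinder which is not contained in the arc space of the singular locus, and such a cylinder has non-zero measure.
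\end{proof}

\section{The Gorenstein Measure}
\label{sec:gor}
For a quotient stack $\cX$ of pure dimension $d$, the measure of a cylinder $\cC\subset|\sL(\cX)|$ is defined in \cite{su} as it is for schemes:
\[
\mu_\cX(\cC)=\lim_{n\to\infty}[\theta_n(\cC)]\,\LL^{-(n+1)d}.
\]
If $X$ is Gorenstein and log terminal of dimension $d$, let $\mathscr J$ be the ideal for which $\mathscr J\omega_X$ is the image of $\Omega^d_X$. The Gorenstein measure is $\mu_X^{\mathrm{Gor}}(C)=\int_C\LL^{\ord\mathscr J}d\mu_X$.

Let $\pi:\cX\to X$ satisfy the hypotheses of \cite[Conj 1.1]{su} recalled in the introduction. Applied to the set of all arcs of $\cX$, the conjecture asserts that if $\sep_\pi$ is finite outside a set of measure zero, then its fibers are measurable and
\begin{equation}
\label{eq:conj}
\mu_\cX\bigl(\sL(\pi)^{-1}(C)\bigr)=\int_C\sep_\pi\,d\mu_X^{\mathrm{Gor}}
\end{equation}
for every measurable $C\subset\sL(X)$. We show that this fails, and that it still fails with $\gsep_\pi$ in place of $\sep_\pi$.

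\subsection{A Family of Nodes with Monodromy}
Let $Q$ be the variety of $2\times2$ matrices of rank at most $1$, and let $\cY=[(\A^2\times\A^2)/\Gm]$, where $c\cdot(u,v)=(cu,c^{-1}v)$. The map $(u,v)\mapsto uv^T$ makes $\cY$ the canonical Artin stack over $Q$ \cite[Thm 3.2 and Ex 5.9]{satriano}. It is a good moduli space morphism and an isomorphism away from the vertex. Its exceptional locus $\{u=0\}\cup\{v=0\}$ has codimension $2$.

Let $\widetilde B=\Spec k[\alpha^{\pm1}]$ be the double cover of $B=\Spec k[a^{\pm1}]$ given by $a=\alpha^2$. Define
\[
\cX=[(\widetilde B\times\cY)/(\Z/2)],\qquad X=(\widetilde B\times Q)/(\Z/2),
\]
where the involution sends $(\alpha,u,v)$ to $(-\alpha,v,u)$ and $(\alpha,M)$ to $(-\alpha,M^T)$. Thus $\cX$ is the quotient of $\widetilde B\times\A^4$ by $\Gm\rtimes\Z/2$. Writing
\[
M=\begin{pmatrix}x&z+\alpha w\\ z-\alpha w&y\end{pmatrix},
\]
we find
\[
X=\{xy=z^2-aw^2\}\subset B\times\A^4.
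\]
The base change of $\pi:\cX\to X$ to $\widetilde B$ is the product of $\widetilde B$ with $\cY\to Q$. So $\cX$ is smooth and irreducible, $X$ is a Gorenstein terminal affine fourfold, and $\pi$ is a good moduli space morphism with exceptional locus of codimension $2$. It is an isomorphism over $X^\circ=X\smallsetminus(B\times0)$. The geometric stabilizers are trivial or $\Gm$, so $\sep_\pi$ and $\gsep_\pi$ are finite almost everywhere by Theorem \ref{thm:finite}.

\begin{theorem}
\label{thm:counter}
Let $C\subset\sL(X)$ be the cylinder of arcs along which the ideal $(x,y,z,w)$ has order $1$.
\begin{enumerate}
\item We have $\gsep_\pi=2$ on $C$, but $\mu_\cX(\sL(\pi)^{-1}(C))\neq2\mu_X^{\mathrm{Gor}}(C)$.
\item The set $\sep_\pi^{-1}(0)$ is not measurable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi\in C$ be defined over a field $\kappa$ in which $a(0)$ is a square. Then $\varphi$ lifts to $\widetilde B\times Q$, and its matrix is $M=t\,u_0v_0^T$ for vectors $u_0,v_0$ of order $0$. Up to isomorphism, its lifts are $(u_0,tv_0)$ and $(tu_0,v_0)$. In particular $\gsep_\pi=2$ on $C$.

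Let $\cC=\sL(\pi)^{-1}(C)$ and $n\ge1$. The inverse image of $\theta_n(\cC)$ under the \'etale double cover $\sL_n(\widetilde B\times\cY)\to\sL_n(\cX)$ is the disjoint union of two pieces, on which $(\ord u,\ord v)$ equals $(0,1)$ and $(1,0)$. The involution exchanges them, so $\theta_n(\cC)$ is isomorphic to the first. A point of this piece consists of a jet of $\widetilde B$, a jet $[u]$ of $\mathbb P^1$, and a jet $v$ of order exactly $1$. Its class is
\[
(\LL-1)\LL^n\cdot(\LL+1)\LL^n\cdot(\LL^2-1)\LL^{2n-2}.
\]
Hence
\[
\mu_\cX(\cC)=(\LL-1)^2(\LL+1)^2\LL^{-6}.
\]
The same description shows that a $\kappa$-point of $\theta_n(\cC)$ determines a square root of $a(0)$ in $\kappa$. Therefore, for $\varphi\in C$ with residue field $\kappa$,
\begin{equation}
\label{eq:square}
\sep_\pi(\varphi)=\begin{cases}2&\text{if $a(0)$ is a square in $\kappa$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

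We next compute on $X$. Multiplying $x,y,z,w$ by $t$ identifies $\sL(X^\circ)$ with $C$, and $\theta_n(C)$ with $\sL_{n-1}(X^\circ)\times\A^1$; the last factor is the coefficient of $t^n$ in $a$. So on subcylinders of $C$ we have $\mu_X=\LL^{-3}\mu_{X^\circ}$. The ideal $\mathscr J$ is the Jacobian ideal $(x,y,z,w)$, which has order $1$ on $C$. Thus $\mu_X^{\mathrm{Gor}}(C)=[X^\circ]\LL^{-6}$.

The variety $X^\circ$ is a $\Gm$-torsor over the quadric bundle $E\subset B\times\mathbb P^3$ with the same equation. The loci $\{x\neq0\}$, $\{x=0,\,w\neq0\}$, and $\{x=w=0\}$ of $E$ are isomorphic to $B\times\A^2$, $\widetilde B\times\A^1$, and $B$. It follows that
\[
\mu_X^{\mathrm{Gor}}(C)=(\LL-1)^2(\LL^2+\LL+1)\LL^{-6},
\]
and so
\[
2\mu_X^{\mathrm{Gor}}(C)-\mu_\cX(\cC)=(\LL-1)^2(\LL^2+1)\LL^{-6}.
\]
This is non-zero, as one sees from the virtual Poincar\'e series $\widehat{\mathscr M}_k\to\Z((T^{-1}))$, which sends $\LL$ to $T^2$. This proves (1).

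For (2), note that $X^\circ\to B$ is smooth with geometrically integral fibers, and hence so is each $\sL_n(X^\circ)\to B$. Let $\eta$ be the generic point of $C$. For $b\in B(k)$, let $\eta_b$ be the generic point of the subcylinder $C_b$ on which $a(0)=b$. The field $k(B)$ is algebraically closed in the residue field of $\eta$, while $b$ is a square in $k$. By \eqref{eq:square}, $\sep_\pi(\eta)=0$ and $\sep_\pi(\eta_b)=2$ for all $b$.

The number $\varepsilon=\|\mu_X(C_b)\|$ is positive and independent of $b$. A cylinder containing $\eta$ or $\eta_b$ contains a dense open subcylinder of $C$ or of $C_b$, so its measure has norm at least $\varepsilon$. If $\sep_\pi^{-1}(0)$ were measurable, there would thus be a cylinder $D^{(0)}$ containing $\eta$ and none of the $\eta_b$. But $D^{(0)}\cap C$ is the inverse image of a constructible subset of some $\sL_n(X^\circ)$. If this subset contains the generic point, then it contains the generic points of all but finitely many fibers over $B$. This is a contradiction.
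\end{proof}

\subsection{An Example with Special Stabilizers}
At the generic point of the locus $u=v=0$, the stabilizer of $\cX$ is a non-split torus of rank one, which is not special. The conjecture fails even when such stabilizers are excluded. Let
\[
\cX'=[(\widetilde B\times\cY\times\cY)/(\Z/2)],\qquad X'=(\widetilde B\times Q\times Q)/(\Z/2),
\]
where the involution changes the sign of $\alpha$ and exchanges the other two factors. As before, $\cX'$ is a smooth irreducible quotient stack, $X'$ is affine, Gorenstein, and terminal, and $\pi':\cX'\to X'$ satisfies the hypotheses of \cite[Conj 1.1]{su}.

\begin{proposition}
\label{prop:counter2}
The stabilizer of every field-valued point of $\cX'$ is a special torus. The set $\sep_{\pi'}^{-1}(2)$ is not measurable, and \eqref{eq:conj} fails for $\gsep_{\pi'}$.
\end{proposition}
\begin{proof}
A $\kappa$-point of $\cX'$ consists of an element $a\in\kappa^*$ and a point of $\cY$ over $\kappa'=\kappa[\alpha]/(\alpha^2-a)$. Its stabilizer is a split torus or the Weil restriction of $\Gm$ from $\kappa'$, and these groups are special.

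Let $C'$ be the cylinder on which both matrices have order $1$. An arc in $C'$ has four lifts if $a(0)$ is a square. Otherwise it is given by a single matrix of order $1$ over $\kappa'[[t]]$, where $\kappa'$ is a quadratic extension of its residue field, and it has two lifts. Dividing the matrices by $t$ identifies $C'$ with the arc space of the smooth locus of $X'$, which has geometrically integral fibers over $B$. So the proof of Theorem \ref{thm:counter}(2) shows that $\sep_{\pi'}^{-1}(2)$ is not measurable.

We have $\gsep_{\pi'}=4$ on $C'$. Let $\cC'=\sL(\pi')^{-1}(C')$ and $n\geq1$. The inverse image of $\theta_n(\cC')$ in $\sL_n(\widetilde B\times\cY\times\cY)$ consists of four irreducible varieties of dimension $7(n+1)-4$. The involution preserves two of them and exchanges the other two. So $\theta_n(\cC')$ has three irreducible components of that dimension, and the virtual Poincar\'e series of $\mu_{\cX'}(\cC')$ has leading term $3T^{-8}$. It is not divisible by $4$, and hence $\mu_{\cX'}(\cC')\neq4\mu_{X'}^{\mathrm{Gor}}(C')$.
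\end{proof}

\begin{thebibliography}{99}

\bibitem{alper} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem{ahr} J. Alper, J. Hall, and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem{ahr2} J. Alper, J. Hall, and D. Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem{ahh} J. Alper, D. Halpern-Leistner, and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem{bis} D. Bejleri, G. Inchiostro, and M. Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem{bv} G. Bresciani and A. Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, Manuscripta Math. \textbf{173} (2024).

\bibitem{cns} A. Chambert-Loir, J. Nicaise, and J. Sebag, \emph{Motivic integration}, Progress in Mathematics 325, Birkh\"auser, 2018.

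\bibitem{gp} P. Gille and A. Pianzola, \emph{Torsors, reductive group schemes and extended affine Lie algebras}, Mem. Amer. Math. Soc. \textbf{226} (2013).

\bibitem{greenberg} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966).

\bibitem{gwz} M. Groechenig, D. Wyss, and P. Ziegler, \emph{Twisted points of quotient stacks, integration and BPS-invariants}, preprint.

\bibitem{langton} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem{luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem{mt} J. Martens and M. Thaddeus, \emph{Variations on a theme of Grothendieck}, Compos. Math. \textbf{152} (2016).

\bibitem{mostow} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956).

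\bibitem{satriano} M. Satriano, \emph{Canonical Artin stacks over log smooth schemes}, Math. Z. \textbf{274} (2013).

\bibitem{su} M. Satriano and J. Usatine, \emph{Stringy invariants and toric Artin stacks}, Forum Math. Sigma \textbf{10} (2022); arXiv:2009.04585.

\bibitem{su2} M. Satriano and J. Usatine, \emph{A motivic change of variables formula for Artin stacks}, Algebraic Geometry \textbf{13} (2026).

\bibitem{su3} M. Satriano and J. Usatine, \emph{Beyond twisted arcs: a McKay correspondence for reductive groups}, arXiv:2309.11434.

\bibitem{serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{steinberg} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\end{thebibliography}

\end{document}
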